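\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\overline{\mathbb{D}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A short proof of the complex Mazur--Ulam property for $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cueto-Avellaneda and Peralta proved that, for a Stonean space $K$, every surjective isometry from the unit sphere of $C(K)$ onto the unit sphere of a complex Banach space extends to a real-linear isometry. The extension is complex linear over a clopen part of $K$ and conjugate linear over the rest. We give a short self-contained proof, valid for every compact Hausdorff space. The main step uses one quadratic inequality and the intermediate value theorem. From functional analysis we need only the Hahn--Banach and Banach--Alaoglu theorems.
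\end{abstract}

\maketitle

\section{Introduction}

We write $S(X)$ for the unit sphere of a normed space $X$, $\T$ for the unit circle and $\D$ for the closed unit disc. The space $C(K)$ consists of the continuous complex functions on $K$, with the supremum norm, and $C(\emptyset)=\{0\}$.

\begin{theorem}\label{thm}
Let $K$ be a nonempty compact Hausdorff space, $X$ a complex Banach space, and $\Delta\colon S(C(K))\to S(X)$ a surjective isometry. Then $\Delta$ extends to a surjective real-linear isometry $T\colon C(K)\to X$.

More precisely, $K$ is the disjoint union of two clopen sets $K_1,K_2$, one of which may be empty, and there are closed complex subspaces $X_1,X_2$ of $X$, a complex-linear surjective isometry $T_1\colon C(K_1)\to X_1$ and a conjugate-linear surjective isometry $T_2\colon C(K_2)\to X_2$ such that $X=X_1\oplus^\infty X_2$ and
\[
\Delta f=T_1(f|_{K_1})+T_2(f|_{K_2})\qquad\bigl(f\in S(C(K))\bigr).
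\]
\end{theorem}

For Stonean $K$ this is the main theorem of Cueto-Avellaneda and Peralta \cite[Theorem 3.11]{CP}. It is a case of Tingley's problem \cite{Ti}. By the Gelfand representation it applies to complex $L^\infty(\Omega,\mu)$ and to every commutative von Neumann algebra.

\subsection*{Known proofs}
The original proof passes through seventeen preliminary results. It determines $\Delta$ on multiples of characteristic functions, then on simple functions by two inductions, and ends with an approximation. Three later results contain the extension statement for all compact $K$.

\begin{itemize}
\item Mori and Ozawa \cite{MO} proved it for all unital C$^*$-algebras and all real target spaces. They use a strengthening of Mankiewicz's theorem, the Russo--Dye theorem and the facial structure of the unit ball.

\item Hatori \cite{Ha} proved it for uniform algebras and complex target spaces. Cabezas, Cueto-Avellaneda, Hirota, Miura and Peralta \cite{CCHMP} applied his criterion to $C_0(L)$ and to commutative JB$^*$-triples.

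\item A 2026 preprint of OpenAI \cite{OA} solves Tingley's problem for all real Banach spaces. It uses an ultrapower, Darbo's fixed-point theorem and estimates on extremal chords.
\end{itemize}

The simplest earlier proof that we know is Hatori's. Specialized to $C(K)$, it has the following steps.
\begin{enumerate}
\item[(a)] Describe the maximal convex subsets of both spheres by extreme functionals, and classify those of $S(C(K))$.
\item[(b)] Quote the theorems that $\Delta$ preserves maximal convex sets \cite{CD,Ta} and that $\Delta(-F)=-\Delta(F)$ for such sets $F$ \cite{Mo}.
\item[(c)] Compute Hausdorff distances between maximal convex sets. Show by a counting argument that $\Delta$ respects their $\T$-orbits, and then that it acts on each orbit by a rotation or a reflection.
\item[(d)] Pass from $|f(t)|=1$ to $|f(t)|<1$ through a metric description of the sets $\{f:f(t)=\alpha\}$, taken from \cite{HOS}.
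\end{enumerate}

\subsection*{What is new}
Our contribution is the proof, not the statement. Its main step is Lemma~\ref{lem:rigid}, an elementary linearity criterion for a single scalar function on a sphere, which we have not found in the literature. We apply it to $x\mapsto(\Delta^{-1}x)(t)$, one point $t$ at a time. It treats all values of this function at once and makes steps (a), (c) and (d) unnecessary. The little that we need in place of (b) is proved here in a few lines.

The proof therefore uses no maximal convex sets, extreme functionals, Hausdorff distances or approximation. It does not use Urysohn's lemma, the Mazur--Ulam theorem or any earlier result on Tingley's problem.

Several ingredients have precedents. Lemma~\ref{lem:support} also follows from the theorem of Cheng--Dong and Tanaka \cite[Lemma 5.1]{CD}, \cite[Lemma 3.5]{Ta}, and a similar propagation of supporting functionals through convex combinations occurs in \cite[Section 4]{OA}. Comparing point evaluations with functionals that support the images of faces is a standard strategy; see \cite{FW,CP,MO}. Distances to pairs of opposite faces are used in \cite{MO,HOS,Ha}, and distance inequalities at opposite points of $\T$ in \cite[Lemma 3.3]{CP}.

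\section{The proof}

Throughout, $X^*$ is the space of bounded complex-linear functionals on $X$.

\begin{lemma}\label{lem:support}
Let $E$ and $X$ be complex normed spaces, $\Delta\colon S(E)\to S(X)$ a surjective isometry, and $F\subset S(E)$ a nonempty convex set. Then some $\varphi\in X^*$ of norm one equals $1$ on $\Delta(F)$.
\end{lemma}

\begin{proof}
By weak$^*$ compactness of the dual unit ball, it suffices to treat finitely many points $f_1,\dots,f_n\in F$. Let $f_0\in F$ be their mean. We show by induction on $k\le n$ that some functional of norm one equals $1$ at $\Delta f_0,\dots,\Delta f_k$. For $k=0$ this is the Hahn--Banach theorem.

Assume the claim for $k-1$, and let $z$ be the mean of $\Delta f_0,\dots,\Delta f_{k-1}$. Then $\|z\|=1$ and $\|\Delta f_0+z\|=2$. Write $-z=\Delta h$. Then
\[
2=\|f_0-h\|\le\frac1n\sum_{j=1}^n\|f_j-h\|.
\]
Each norm in the sum is at most $2$, so all of them equal $2$. In particular $\|\Delta f_k+z\|=\|f_k-h\|=2$. Choose $\varphi$ of norm one with $\varphi(\Delta f_k+z)=2$. Then $1$ is a convex combination, with positive weights, of the numbers $\varphi(\Delta f_0),\dots,\varphi(\Delta f_k)\in\D$. Hence they all equal $1$.
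\end{proof}

\begin{lemma}\label{lem:rigid}
Let $X$ be a complex normed space, and let $g\colon S(X)\to\D$ be continuous and odd. Suppose that for every $\lambda\in\T$ there is $\varphi_\lambda\in X^*$ with
\begin{equation}\label{eq:dom}
|\varphi_\lambda(x)-\lambda|\le|g(x)-\lambda|\qquad(x\in S(X)).
\end{equation}
Then $g=\varphi_1$ on all of $S(X)$, or $g=\overline{\varphi_1}$ on all of $S(X)$.
\end{lemma}

\begin{proof}
Squaring \eqref{eq:dom} at $x$ and at $-x$ gives
\begin{equation}\label{eq:quad}
2\,\bigl|\re\bigl(\bar\lambda\,(g(x)-\varphi_\lambda(x))\bigr)\bigr|\le|g(x)|^2-|\varphi_\lambda(x)|^2 .
\end{equation}
In particular $|\varphi_\lambda|\le|g|$ on $S(X)$. If $g(x)=r\lambda$ with $0\le r\le1$, then \eqref{eq:dom} also gives $|\varphi_\lambda(x)|\ge1-(1-r)=r$. Since $g$ is odd, it follows that
\begin{equation}\label{eq:line}
|\varphi_\lambda(x)|=|g(x)|\qquad\text{whenever }g(x)\in\R\lambda .
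\end{equation}

Now fix $x\in S(X)$ and choose $\lambda\in\T$ with $g(x)\in\R\lambda$. The continuous function $\theta\mapsto\im g(e^{i\theta}x)$ takes opposite values at $0$ and $\pi$. So $g(y)$ is real for some $y=e^{i\theta}x$. Using \eqref{eq:line} at $x$ and at $y$, and the complex linearity of the functionals, we get
\[
|g(x)|=|\varphi_\lambda(x)|=|\varphi_\lambda(y)|\le|g(y)|=|\varphi_1(y)|=|\varphi_1(x)|.
\]
Hence both sides of \eqref{eq:quad} vanish for $\lambda=1$. Thus $g(x)$ and $\varphi_1(x)$ have the same real part and the same modulus, and so $\im g(x)=\pm\im\varphi_1(x)$.

It remains to see that the sign does not depend on $x$. The set $H=\{x\in S(X):\im\varphi_1(x)>0\}$ is connected, being the image of the convex set $\{\im\varphi_1>0\}$ under $x\mapsto x/\|x\|$. So the continuous function $\im g/\im\varphi_1$, with values $\pm1$, is constant on $H$. By oddness it has the same value on $-H$. Outside $H\cup(-H)$ both imaginary parts vanish.
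\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Fix $t\in K$ and define
\[
g\colon S(X)\to\D,\qquad g(x)=(\Delta^{-1}x)(t).
\]
This function is $1$-Lipschitz. We check the other hypotheses of Lemma~\ref{lem:rigid}.

\smallskip
\emph{Step 1: inequality \eqref{eq:dom}.}
For $\lambda\in\T$, the set
\[
F_\lambda=\{f\in S(C(K)):f(t)=\lambda\}
\]
is nonempty and convex. Multiplying the functional of Lemma~\ref{lem:support} by $\lambda$, we obtain $\varphi_\lambda\in X^*$ of norm one that equals $\lambda$ on $\Delta(F_\lambda)$.

Let $P(z)=z/\max\{1,|z|\}$. This is the nearest-point map of the Euclidean plane $\C$ onto $\D$, so it is $1$-Lipschitz. Given $x=\Delta f\in S(X)$ and $\lambda\in\T$, put
\begin{equation}\label{eq:trunc}
h=P\circ\bigl(f+\lambda-f(t)\bigr)\in F_\lambda,\qquad y=\Delta h .
\end{equation}
Since $f=P\circ f$, we have $\|f-h\|\le|f(t)-\lambda|$. Therefore
\begin{equation}\label{eq:near}
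\varphi_\lambda(y)=\lambda\qquad\text{and}\qquad\|x-y\|\le|g(x)-\lambda| .
\end{equation}
As $\|\varphi_\lambda\|=1$, this proves \eqref{eq:dom} for all $x$ and $\lambda$.

\smallskip
\emph{Step 2: $g$ is odd.}
Let $x,\lambda,y$ be as in Step 1. Inequality \eqref{eq:dom} at $-y$ reads $2\le|g(-y)-\lambda|$, which forces $g(-y)=-\lambda$. By \eqref{eq:near},
\[
|g(-x)+\lambda|=|g(-x)-g(-y)|\le\|x-y\|\le|g(x)-\lambda| .
\]
Replacing $(x,\lambda)$ by $(-x,-\lambda)$ gives the reverse inequality between the outer terms. So every $\lambda\in\T$ is equidistant from $g(x)$ and $-g(-x)$. The points equidistant from two distinct points form a line, and no line contains $\T$. Hence $g(-x)=-g(x)$.

\smallskip
\emph{Step 3: the extension and its decomposition.}
Define $R\colon X\to C(K)$ by $R0=0$ and $Rx=\|x\|\,\Delta^{-1}(x/\|x\|)$ for $x\neq0$. This is a positively homogeneous, norm-preserving bijection. By Lemma~\ref{lem:rigid} and homogeneity, for each $t\in K$ the map $x\mapsto(Rx)(t)$ is complex linear or conjugate linear. So $R$ is real linear, and $T=R^{-1}$ is a surjective real-linear isometry extending $\Delta$.

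Let $K_1$ be the set of $t$ for which this map is complex linear, and $K_2$ the set for which it is conjugate linear. Then $K=K_1\cup K_2$, and for all $x\in X$,
\begin{equation}\label{eq:sign}
R(ix)=iRx\ \text{ on }K_1,\qquad R(ix)=-iRx\ \text{ on }K_2 .
\end{equation}
In particular the continuous function $R(i\Delta\mathbf 1)$ equals $i$ on $K_1$ and $-i$ on $K_2$. So these two sets are disjoint and clopen.

Identify $C(K_j)$ with the functions vanishing off $K_j$, so that $C(K)=C(K_1)\oplus^\infty C(K_2)$. Let $T_j$ be the restriction of $T$ to $C(K_j)$, and let $X_j$ be its range. Taking $x=T_jf$ in \eqref{eq:sign} shows that $T_1$ is complex linear and $T_2$ is conjugate linear. Hence $X_1$ and $X_2$ are complex subspaces. Since $T$ is a surjective real-linear isometry, they are closed and $X=X_1\oplus^\infty X_2$. Finally, $\Delta f=Tf=T_1(f|_{K_1})+T_2(f|_{K_2})$ for $f\in S(C(K))$.
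\end{proof}

\section{Scope of the argument}

\begin{remark}
The same proof gives the real-linear extension when $C(K)$ is replaced by any nonzero complex linear space $E$ of bounded functions on a set, with the supremum norm, such that $P\circ f\in E$ for all $f\in E$.

Indeed, discard the points at which every function in $E$ vanishes. Given $t$, choose $v\in E$ with $v(t)=1$ and put $u=P\circ v$, so that $u(t)=1=\|u\|$. Then $\lambda u\in F_\lambda$, and in \eqref{eq:trunc} we take
\[
h=P\circ\bigl(f+(\lambda-f(t))u\bigr).
\]
Steps 1 and 2 and the first paragraph of Step 3 are otherwise unchanged.

This covers $C_0(L)$ for every locally compact Hausdorff space $L$. Since $P(\gamma z)=\gamma P(z)$ for $\gamma\in\T$, it also covers the spaces
\[
C_0^{\T}(L)=\{f\in C_0(L):f(\gamma s)=\gamma f(s)\text{ for all }\gamma\in\T,\ s\in L\}
\]
over a principal $\mathbb{T}$-bundle $L$. We thus recover the main theorem of \cite{CCHMP} on commutative JB$^*$-triples.
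\end{remark}

\begin{remark}
The completeness of $X$ was not used. Its complex structure, which is also assumed in \cite{CP,Ha,CCHMP}, is essential in Lemma~\ref{lem:rigid}. For real target spaces see \cite{MO,OA}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CCHMP}
D.~Cabezas, M.~Cueto-Avellaneda, D.~Hirota, T.~Miura and A.~M.~Peralta,
\emph{Every commutative JB$^*$-triple satisfies the complex Mazur--Ulam property},
Ann. Funct. Anal. \textbf{13} (2022), Paper No.~60; arXiv:2201.06307.

\bibitem{CD}
L.~Cheng and Y.~Dong,
\emph{On a generalized Mazur--Ulam question: extension of isometries between unit spheres of Banach spaces},
J. Math. Anal. Appl. \textbf{377} (2011), 464--470.

\bibitem{CP}
M.~Cueto-Avellaneda and A.~M.~Peralta,
\emph{The Mazur--Ulam property for commutative von Neumann algebras},
arXiv:1803.00604 (2018).

\bibitem{FW}
X.~N.~Fang and J.~H.~Wang,
\emph{Extension of isometries between the unit spheres of normed space $E$ and $C(\Omega)$},
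Acta Math. Sin. (Engl. Ser.) \textbf{22} (2006), 1819--1824.

\bibitem{Ha}
O.~Hatori,
\emph{The Mazur--Ulam property for uniform algebras},
Studia Math. \textbf{265} (2022), 227--239; arXiv:2107.01515.

\bibitem{HOS}
O.~Hatori, S.~Oi and R.~Shindo Togashi,
\emph{Tingley's problems on uniform algebras},
J. Math. Anal. Appl. \textbf{503} (2021), 125346.

\bibitem{Mo}
M.~Mori,
\emph{Tingley's problem through the facial structure of operator algebras},
J. Math. Anal. Appl. \textbf{466} (2018), 1281--1298.

\bibitem{MO}
M.~Mori and N.~Ozawa,
\emph{Mankiewicz's theorem and the Mazur--Ulam property for C$^*$-algebras},
Studia Math. \textbf{250} (2020), 265--281; arXiv:1804.10674.

\bibitem{OA}
OpenAI,
\emph{A positive solution to Tingley's problem},
preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem{Ta}
R.~Tanaka,
\emph{A further property of spherical isometries},
Bull. Aust. Math. Soc. \textbf{90} (2014), 304--310.

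\bibitem{Ti}
D.~Tingley,
\emph{Isometries of the unit sphere},
Geom. Dedicata \textbf{22} (1987), 371--378.

\end{thebibliography}

\end{document}
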